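\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\one{{\mathbf 1}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\unit{\iota}
\DeclareMathOperator{\Trace}{Tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title{Cycles of a given length in tournaments:\\ one short proof for all lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c(\ell)$ be the largest factor by which the number of directed cycles of
length $\ell$ in a tournament can asymptotically exceed its expectation in the
random tournament. Grzesik, Kr\'al', Lov\'asz and Volec proved that $c(\ell)=1$
exactly when four does not divide $\ell$, and Fang and Huang found the remaining
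values. We give a short self-contained proof of both theorems, in which a single
use of the mean value inequality covers all four residues of $\ell$. The proof
needs no limit theory and no computer search, and it describes the
asymptotically extremal tournaments for every $\ell$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns a classical question:
\emph{How many directed cycles of length $\ell$ can a tournament on $n$ vertices have?}
For $\ell=3$, the answer was found in the 1940s by Kendall and Babington
Smith~\cite{KenB40} and by Szele~\cite{Sze43}, and for $\ell=4$, in the 1960s by
Colombo~\cite{Col64} and by Beineke and Harary~\cite{BeiH65}. Komarov and
Mackey~\cite{KomM17} gave the asymptotic answer for $\ell=5$, and
Savchenko~\cite{Sav16} studied the question for regular tournaments. The
asymptotic answer is now known for every $\ell$, and our aim is to derive it in
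a simpler way.

We first introduce the quantities involved. On average, the random $n$-vertex
tournament has $R(n,\ell)=\frac{(\ell-1)!}{2^\ell}\binom{n}{\ell}$ cycles of
length $\ell$. For an $n$-vertex tournament $T$, let $C(T,\ell)$ be its number
of cycles of length $\ell$ divided by $R(n,\ell)$, and set
\[c(\ell)=\lim_{n\to\infty}\max_{|T|=n}C(T,\ell).\]
The maximum is at least one by averaging. The next two theorems were conjectured
by Bartley~\cite{Bar18} and Day~\cite{Day17}.

\begin{theorem}[Grzesik, Kr\'al', Lov\'asz and Volec~\cite{GKLV}]
\label{thm:main}
Let $\ell\ge 3$. Then $c(\ell)=1$ when four does not divide $\ell$, and
$c(\ell)>1$ when it does.
\end{theorem}

\begin{theorem}[Fang and Huang~\cite{FanH26}]
\label{thm:four}
If four divides $\ell$, then $c(\ell)=1+\tau_\ell$, where
\[\tau_\ell=2\sum_{j=1}^{\infty}\left(\frac{2}{(2j-1)\pi}\right)^{\ell}.\]
\end{theorem}

Since $2(2/\pi)^\ell\le\tau_\ell\le 3(2/\pi)^\ell$ and $\tau_8=17/315$,
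Theorem~\ref{thm:four} includes the bounds
$1+2(2/\pi)^\ell\le c(\ell)\le 1+(2/\pi+o(1))^\ell$ and the value
$c(8)=332/315$, which were obtained earlier in~\cite{GKLV}.

We keep the spectral framework of~\cite{GKLV}: cycles are counted by the
$\ell$-th powers of eigenvalues that have non-negative real parts with a fixed
sum and that are dominated by the Perron root. In~\cite{GKLV}, $\Real\lambda^\ell$ is
bounded by trigonometric estimates, one for each non-zero residue of $\ell$
modulo four. The residue zero requires other arguments, both there and
in~\cite{FanH26}. Our main observation is that \emph{$\lambda^\ell$ should be compared with the
$\ell$-th power of the imaginary part of $\lambda$}. The comparison is one line
long and is the same for every $\ell$; the residue enters only at the end, as
the sign of $\Real\unit^\ell$ (Lemma~\ref{lm:key}). This proves
Theorem~\ref{thm:main}, and it also gives the first of the two matrix
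inequalities on which~\cite{FanH26} rests. For the second one, we use a weakened
form of a lemma of Fang and Huang, which is easier to prove and to iterate
(Section~\ref{sec:four}).

The same estimates identify the extremal tournaments. The terms in the next
theorem are defined in Section~\ref{sec:prelim}.

\begin{theorem}
\label{thm:structure}
Let $\ell\ge 3$, and let $T$ run through a sequence of tournaments whose orders
$n$ tend to infinity. Then $C(T,\ell)\to c(\ell)$ if and only if
\begin{itemize}
\item[(a)] $\ell$ is odd and the sequence is almost regular, or
\item[(b)] $\ell\equiv 2\pmod 4$ and the sequence is quasirandom, or
\item[(c)] $\ell\equiv 0\pmod 4$ and $T$ can be made isomorphic to the carousel
           tournament by reversing $o(n^2)$ edges.
\end{itemize}
\end{theorem}

Parts (a) and (b), and the counterpart of (c) for $\ell\in\{4,8\}$, were proved
in~\cite{GKLV} by developing a spectral theory of tournament limits and, for
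$\ell=8$, with the help of a computer. We need neither, and we recover the limit
formulations in Corollary~\ref{cor:limit}. To our knowledge, part (c) is new for
$\ell\ge 12$.

\section{Preliminaries}
\label{sec:prelim}

This section sets up the matrices that we use and describes the carousel
tournaments. The length $\ell\ge 3$ is fixed, $T$ is a tournament on
$[n]=\{1,\ldots,n\}$, and asymptotic notation refers to $n\to\infty$. We write
$\unit$ for the imaginary unit, $\one$ for the all-one vector, $e_v$ for the
$v$-th standard basis vector, and $\|\cdot\|$ for the Euclidean norm and the
associated operator norm.

The \emph{sign matrix} $B$ of $T$ has zero diagonal, and $B_{ij}=1$ and
$B_{ji}=-1$ for every edge directed from $i$ to $j$. Set
\[u=\one/\sqrt n,\qquad P=uu^{\mathsf T},\qquad S=B/n\qquad\mbox{and}\qquad M=P+S.\]
The entries of $M$ are $2/n$ on the edges of $T$, $1/n$ on the diagonal, and
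zero elsewhere. Each cycle of length $\ell$ contributes $\ell(2/n)^\ell$ to
$\Trace M^\ell$, and the terms with a repeated vertex contribute $O(1/n)$ in
total. Hence
\begin{equation}
C(T,\ell)=\Trace M^\ell+O(1/n).\label{eq:count}
\end{equation}
We use two textbook facts~\cite[Theorems 8.3.1 and 2.3.1]{HorJ13}. The spectral
radius of a non-negative matrix is one of its eigenvalues (Perron--Frobenius).
Every unit eigenvector of a matrix is the first vector of an orthonormal basis
of $\CC^n$ in which the matrix is upper triangular (Schur).

The matrix $S$ is skew-symmetric, so $\Trace S^\ell=0$ for odd $\ell$. Its
eigenvalues have the form $\unit\mu_j$ with $\mu_j$ real,
$\max_j|\mu_j|=\|S\|$ and $\sum_j\mu_j^2=\sum_{i,j}S_{ij}^2\le 1$. Therefore
$\|S\|\le 1$, and
\begin{equation}
\|S\|^\ell\le|\Trace S^\ell|\le\|S\|^{\ell-2}\qquad\mbox{for even $\ell$.}\label{eq:norm}
\end{equation}

A sequence of tournaments is \emph{almost regular} if all but $o(n)$ vertices
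have out-degree $n/2+o(n)$, or equivalently, if $\|Su\|\to 0$. It is
\emph{quasirandom}~\cite{ChuG91} if
\[\Delta=n^{-2}\max_{X,Y\subseteq[n]}\Bigl|\sum_{i\in X,\,j\in Y}B_{ij}\Bigr|\]
tends to zero. This is equivalent to $\|S\|\to 0$. Indeed, $\Delta\le\|S\|$, and
$\|S\|^4\le\Trace S^4\le 4\Delta$ because $\Trace B^4$ is a sum of $n^2$ terms
of the form $x^{\mathsf T}By$ with $x,y\in\{0,\pm1\}^n$.

For odd $n$, the \emph{carousel tournament} has an edge from $i$ to each of
$i+1,\ldots,i+(n-1)/2$ modulo $n$. For even $n$, it is obtained from the
carousel tournament on $[n+1]$ by deleting the last vertex. The following lower
bound is known~\cite{Bar18,Day17}.

\begin{proposition}
\label{prop:carousel}
If four divides $\ell$, then the carousel tournaments satisfy
$C(T,\ell)\ge 1+\tau_\ell-o(1)$.
\end{proposition}

\begin{proof}
Deleting a vertex changes $C(T,\ell)$ by $O(1/n)$, so let $n$ be odd. Then
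$PS=SP=0$ and $\Trace M^\ell=1+\Trace S^\ell$. The circulant matrix $S$ has the
eigenvalues $\unit\mu_k$, $|k|<n/2$, where
$\mu_k=\frac2n\sum_{0<r<n/2}\sin(2\pi kr/n)$. For fixed odd $k$, this Riemann
sum tends to $2/(k\pi)$. As all terms of $\Trace S^\ell=\sum_k\mu_k^\ell$ are
non-negative, we get $\Trace S^\ell\ge\tau_\ell-o(1)$.
\end{proof}

\section{Cycles of length not divisible by four}
\label{sec:notfour}

The next lemma is the core of the paper. We state it for all lengths, as the
proof is the same.

\begin{lemma}
\label{lm:key}
The spectral radius $\rho$ of $M$ is at most one, and
\[\Trace M^\ell\le 1-(1-\rho)^2+
\begin{cases}
\Trace S^\ell & \mbox{if four divides $\ell$,}\\
0 & \mbox{otherwise.}
\end{cases}\]
\end{lemma}

\begin{proof}
Take an orthonormal basis $q_1,\ldots,q_n$ in which $M$ is upper triangular and
$Mq_1=\rho q_1$. The eigenvalues of $M$ are
\[\lambda_j=q_j^*Mq_j=a_j+\unit b_j,\qquad\mbox{where}\quad
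  a_j=|u^{\mathsf T}q_j|^2\quad\mbox{and}\quad\unit b_j=q_j^*Sq_j.\]
The numbers $b_j$ are real, the numbers $a_j$ are non-negative and sum to
$\|u\|^2=1$, and $a_1=\rho$ and $b_1=0$. The segment from $\unit b_j$ to
$\lambda_j$ has length $a_j$ and lies in the disc $|z|\le\rho$. Hence the mean
value inequality for $z\mapsto z^\ell$ gives
\[\bigl|\lambda_j^\ell-(\unit b_j)^\ell\bigr|\le\ell\rho^{\ell-1}a_j.\]
Taking real parts and summing over $j\ge 2$, we obtain
\[\Trace M^\ell\le\rho^\ell+\ell\rho^{\ell-1}(1-\rho)+\Real(\unit^\ell)\sum_j b_j^\ell.\]
The first two terms add up to the probability of at most one failure in $\ell$
independent trials with success probability $\rho$, which is at most
$1-(1-\rho)^2$. The last term is zero for odd $\ell$ and non-positive for
$\ell\equiv 2\pmod 4$. If four divides $\ell$, then Jensen's inequality for the
Hermitian matrix $H=-\unit S$ gives
$b_j^\ell=(q_j^*Hq_j)^\ell\le q_j^*H^\ell q_j$, so the last term is at most
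$\Trace H^\ell=\Trace S^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If four does not divide $\ell$, then $C(T,\ell)\le 1+O(1/n)$ by
\eqref{eq:count} and Lemma~\ref{lm:key}, so $c(\ell)=1$. Otherwise,
$c(\ell)>1$ by Proposition~\ref{prop:carousel}.
\end{proof}

We remark that the bound $\Real\lambda\ge 0$ goes back to Brauer and
Gentry~\cite{BraG68}, and that Jensen's inequality is used in a similar way
in~\cite[Lemma 2.1]{FanH26}, after an analysis of the blocks of the real Schur
form. We now turn to the extremal tournaments.

\begin{lemma}
\label{lm:regular}
It holds that $\|Su\|^2\le 2(1-\rho)$ and
$|\Trace M^\ell-1-\Trace S^\ell|\le 2^\ell\|Su\|$.
\end{lemma}

\begin{proof}
Let $q$ be a real unit vector with $Mq=\rho q$, and set
$\alpha=u^{\mathsf T}q$ and $w=u-\alpha q$. Then
$\alpha^2=q^{\mathsf T}Mq=\rho$, $\|w\|^2=1-\rho$ and
$Sq=\rho q-\alpha u=-\alpha w$. So $Su=Sw-\rho w$ is a sum of two orthogonal
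vectors of length at most $\|w\|$, which proves the first inequality.

For the second, expand $(P+S)^\ell$. Each product other than $P^\ell$ and
$S^\ell$ has a cyclic shift of the form $XSP$ with $\|X\|\le 1$, and
$|\Trace XSP|=|u^{\mathsf T}XSu|\le\|Su\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure} when four does not divide $\ell$]
If $C(T,\ell)\to 1$, then $\rho\to 1$ by Lemma~\ref{lm:key}, and the sequence is
almost regular by Lemma~\ref{lm:regular}. A quasirandom sequence is almost
regular too, since $\|Su\|\le\|S\|$. So we may assume in both directions that
$\|Su\|\to 0$, and then Lemma~\ref{lm:regular} gives
\[C(T,\ell)=1+\Trace S^\ell+o(1).\]
If $\ell$ is odd, then $\Trace S^\ell=0$. If $\ell$ is even, then
$\Trace S^\ell\to 0$ is equivalent to $\|S\|\to 0$ by \eqref{eq:norm}.
\end{proof}

\section{Cycles of length divisible by four}
\label{sec:four}

By Lemma~\ref{lm:key}, it remains to bound $\Trace S^\ell$. For a real vector
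$x$, let $N_t(x)$ be the sum of the $t$ largest absolute values of its entries.
Partial sums of this kind were used in~\cite{GKLV} to bound the spectral radius
of $B$, and the idea of following them along the vectors $B^ke_v$ is due to Fang
and Huang~\cite{FanH26}.

\begin{lemma}
\label{lm:median}
Every $z\in\RR^s$ satisfies $\sum_{i<j}|z_i-z_j|\le\sum_{t=1}^sN_t(z)$.
\end{lemma}

\begin{proof}
The function $c\mapsto\sum_j|z_j-c|$ is minimized at a median entry $z_m$, so
$\sum_j|z_j-z_m|\le\sum_j|z_j|=N_s(z)$. Delete $z_m$ and apply induction on $s$.
\end{proof}

\begin{lemma}
\label{lm:step}
For every $x\in\RR^n$ and $s\in[n]$, it holds that
$N_s(Bx)\le\sum_{t=n-s+1}^nN_t(x)$.
\end{lemma}

\begin{proof}
Replacing $B$ by $DBD$ and $x$ by $Dx$, where $D$ is a diagonal matrix of signs,
we may assume that $Bx$ is non-negative. Let $I$ be the set of indices of its
$s$ largest entries, and let $x_I$ be the restriction of $x$ to $I$.
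Skew-symmetry and Lemma~\ref{lm:median} give
\begin{align*}
N_s(Bx)&=\sum_{i\in I}\sum_{j=1}^nB_{ij}x_j
        \le\sum_{\{i,j\}\subseteq I}|x_i-x_j|+s\sum_{j\notin I}|x_j|\\
       &\le\sum_{t=1}^s\Bigl(N_t(x_I)+\sum_{j\notin I}|x_j|\Bigr)
        \le\sum_{t=1}^sN_{n-s+t}(x).\qedhere
\end{align*}
\end{proof}

Let $N(x)$ be the vector with entries $N_1(x),\ldots,N_n(x)$, and let $V$ be the
symmetric $n\times n$ matrix with $V_{st}=1$ if $s+t>n$ and $V_{st}=0$
otherwise. Lemma~\ref{lm:step} says that $N(Bx)\le VN(x)$ entrywise. Since $V$
is non-negative, it follows that
\begin{equation}
N(B^kx)\le V^kN(x)\qquad\mbox{for every $k\ge 0$.}\label{eq:iterate}
\end{equation}
Lemma~\ref{lm:step} is a weakened form of~\cite[Lemma 3.3]{FanH26}, which yields
a sharp bound on $\Trace B^\ell$ for each $n$. Giving up lower order terms saves
three steps of that proof: checking that a signed matrix preserves majorization,
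applying Karamata's inequality, and relating the signed matrix to the transitive
tournament.

\begin{lemma}
\label{lm:trace}
If four divides $\ell$, then every vertex $v$ satisfies
\[(B^\ell)_{vv}\le\one^{\mathsf T}V^{\ell-2}\one=(\tau_\ell+o(1))n^{\ell-1}.\]
In particular, $\Trace S^\ell\le\tau_\ell+o(1)$.
\end{lemma}

\begin{proof}
Note that $N(e_v)=\one$ and that the first row of $V^2$ is $\one^{\mathsf T}$.
So \eqref{eq:iterate} gives
\[(B^\ell)_{vv}\le N_1(B^\ell e_v)\le(V^\ell\one)_1=\one^{\mathsf T}V^{\ell-2}\one.\]
The right side counts the sequences in $[n]^{\ell-1}$ in which every two
consecutive terms have sum greater than $n$. Divided by $n^{\ell-1}$, it tends
to the volume of the corresponding polytope, which is
$\langle 1,K^{\ell-2}1\rangle$ for the operator $(Kf)(s)=\int_{1-s}^1f(t)\dd t$
on $L_2[0,1]$. We evaluate this as Elkies~\cite{Elk03} does. The functions
$f_j(s)=\sqrt2\sin\omega_js$ with $\omega_j=(2j-1)\pi/2$, $j\ge 1$, form an
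orthonormal basis, and integration gives $Kf_j=(-1)^{j-1}f_j/\omega_j$ and
$\langle 1,f_j\rangle=\sqrt2/\omega_j$. Hence the volume is
$2\sum_j\omega_j^{-\ell}=\tau_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The upper bound follows from \eqref{eq:count} and Lemmas~\ref{lm:key}
and~\ref{lm:trace}, and the lower bound is Proposition~\ref{prop:carousel}.
\end{proof}

\section{Extremal tournaments for lengths divisible by four}
\label{sec:extremal}

We finish the proof of Theorem~\ref{thm:structure} by examining when
Lemma~\ref{lm:trace} is nearly tight. For other characterizations of sequences
resembling the carousel tournaments, see Coregliano~\cite{Cor18}.

\begin{proof}[Proof of Theorem~\ref{thm:structure} when four divides $\ell$]
Reversing $o(n^2)$ edges changes $C(T,\ell)$ by $o(1)$, so the condition in (c)
is sufficient by Proposition~\ref{prop:carousel} and Theorem~\ref{thm:four}.
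Conversely, suppose that $C(T,\ell)\to 1+\tau_\ell$. By Lemmas~\ref{lm:key}
and~\ref{lm:trace}, we have $\rho\to 1$ and $\Trace S^\ell\to\tau_\ell$. So the
sequence is almost regular by Lemma~\ref{lm:regular}, and some vertex $v$
satisfies $(B^\ell)_{vv}\ge(\tau_\ell-o(1))n^{\ell-1}$.

We first show that the bound \eqref{eq:iterate} on $N(B^2e_v)$ is nearly tight.
The vector $\delta=V^2\one-N(B^2e_v)$ has entries in $[0,n^2]$, and
\[(B^\ell)_{vv}\le\bigl(V^{\ell-2}N(B^2e_v)\bigr)_1
  =\one^{\mathsf T}V^{\ell-2}\one-\sum_{t=1}^n(V^{\ell-4}\one)_t\,\delta_t.\]
Thus the last sum is $o(n^{\ell-1})$. If $m\le n/2$ and $t\ge m$, then
$(V^{\ell-4}\one)_t\ge m^{\ell-4}$, as can be seen by using only indices greater
than $n-m$ in the matrix product. Taking $m=\lfloor\varepsilon n\rfloor$ with
$\varepsilon>0$ arbitrarily small, we get $\sum_t\delta_t=o(n^3)$.

Let $x=Be_v+e_v\in\{\pm1\}^n$. The vectors $Bx$ and $B^2e_v$ differ by at most
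one in each entry, and $\one^{\mathsf T}V^2\one=\sum_{t=1}^nt^2$. Therefore
\[\sum_{t=1}^nN_t(Bx)\ge\sum_{t=1}^nt^2-o(n^3).\]
The left side equals $y^{\mathsf T}Bx$ for a vector $y$ whose entries have the
absolute values $1,\ldots,n$ in some order. Set $z_i=x_iy_i$, and relabel the
vertices so that $z_1>\cdots>z_n$. Then
\[y^{\mathsf T}Bx=\sum_{i<j}B_{ij}x_ix_j(z_i-z_j),\qquad\mbox{while}\qquad
  \sum_{i<j}(z_i-z_j)\le\sum_{t=1}^nN_t(z)=\sum_{t=1}^nt^2\]
by Lemma~\ref{lm:median}. So the sum of $z_i-z_j$ over the pairs $i<j$ with
$B_{ij}\ne x_ix_j$ is $o(n^3)$. Since $z_i-z_j\ge j-i$, there are $o(n^2)$ such
pairs. We reverse these edges, which keeps the sequence almost regular, and
assume from now on that $B_{ij}=x_ix_j$ for all $i<j$.

Let $\sigma_i=x_1+\cdots+x_i$ and $\sigma_0=0$. The $i$-th row of $B$ sums to
$x_i(\sigma_n-\sigma_i-\sigma_{i-1})$. The expression in parentheses is $o(n)$
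for all but $o(n)$ indices $i$ and changes by at most two from one index to the
next, so it is $o(n)$ uniformly in $i$. The choice $i=1$ shows that
$\sigma_n=o(n)$, and hence $\max_i|\sigma_i|=o(n)$.

Now list the vertices with $x_i=1$ in increasing order, followed by those with
$x_i=-1$ in increasing order. The position $p(i)$ of a vertex $i$ is $i/2+o(n)$
in the first case and $(n+i)/2+o(n)$ in the second. Consider $i<j$ with
$\varepsilon n\le j-i\le(1-\varepsilon)n$. If $x_i=x_j$, then the edge goes from
$i$ to $j$, and $p(j)-p(i)=(j-i)/2+o(n)$. If $x_i\ne x_j$, then it goes from $j$
to $i$, and $p(i)-p(j)\equiv(n-(j-i))/2+o(n)$ modulo $n$. In both cases, for
large $n$, the bijection $p$ maps the edge to an edge of the carousel
tournament. At most $2\varepsilon n^2$ pairs remain, and $\varepsilon>0$ was
arbitrary.
\end{proof}

Finally, we translate the results to the language of~\cite{GKLV}. A
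\emph{tournamenton} is a measurable function $W:[0,1]^2\to[0,1]$ with
$W(x,y)+W(y,x)=1$, and
\[C(W,\ell)=2^\ell\int_{[0,1]^\ell}W(x_1,x_2)W(x_2,x_3)\cdots W(x_\ell,x_1)\dd x_1\cdots\dd x_\ell.\]
We call $W$ \emph{regular} if $\int_0^1W(x,y)\dd y=1/2$ for almost every $x$.
Two tournamentons are \emph{weakly isomorphic} if every finite tournament has
the same density in both, and $W_C$ denotes the limit of the carousel
tournaments.

\begin{corollary}
\label{cor:limit}
Every tournamenton $W$ satisfies $C(W,\ell)\le c(\ell)$. For odd $\ell$,
equality means that $W$ is regular; for $\ell\equiv 2\pmod 4$, that $W=1/2$
almost everywhere; and for $\ell\equiv 0\pmod 4$, that $W$ is weakly isomorphic
to $W_C$.
\end{corollary}

\begin{proof}
Sample $x_1,\ldots,x_n$ uniformly and independently from $[0,1]$, and form $T$
by independently directing each pair from $i$ to $j$ with probability
$W(x_i,x_j)$. By the law of large numbers, the densities of all fixed
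tournaments in $T$ almost surely converge to their densities in $W$. In
particular, $C(T,\ell)\to C(W,\ell)$, which gives the inequality. Likewise, if
$U$ is the skew-adjoint operator with kernel $2W-1$, then $\|Su\|\to\|U1\|$, and
$\Trace S^4$ tends to the squared Hilbert--Schmidt norm of $U^2$. So the
sequence is almost regular if and only if $W$ is regular, and by
\eqref{eq:norm} it is quasirandom if and only if $U=0$. A sequence as in
Theorem~\ref{thm:structure}(c) has the same limit densities as the carousel
tournaments, and these densities determine $C(W,\ell)$. The three
characterizations now follow from Theorem~\ref{thm:structure}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bar18} J.~Bartley: Ph.D. thesis, 2018, Conjectures 104 and 106.
\bibitem{BeiH65} L.~W.~Beineke and F.~Harary: \emph{The maximum number of strongly connected subtournaments}, Canad. Math. Bull. \textbf{8} (1965), 491--498.
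\bibitem{BraG68} A.~Brauer and I.~C.~Gentry: \emph{On the characteristic roots of tournament matrices}, Bull. Amer. Math. Soc. \textbf{74} (1968), 1133--1135.
\bibitem{ChuG91} F.~R.~K.~Chung and R.~L.~Graham: \emph{Quasi-random tournaments}, J. Graph Theory \textbf{15} (1991), 173--198.
\bibitem{Col64} U.~Colombo: \emph{Sui circuiti nei grafi completi}, Boll. Un. Mat. Ital. \textbf{19} (1964), 153--170.
\bibitem{Cor18} L.~N.~Coregliano: \emph{Quasi-carousel tournaments}, J. Graph Theory \textbf{88} (2018), 192--210.
\bibitem{Day17} A.~N.~Day: Ph.D. thesis, 2017, Conjectures 40 and 45.
\bibitem{Elk03} N.~D.~Elkies: \emph{On the sums $\sum_{k=-\infty}^{\infty}(4k+1)^{-n}$}, Amer. Math. Monthly \textbf{110} (2003), 561--573.
\bibitem{FanH26} Y.~Fang and H.~Huang: \emph{Maximizing directed cycles in tournaments}, preprint arXiv:2608.06238 (2026).
\bibitem{GKLV} A.~Grzesik, D.~Kr\'al', L.~M.~Lov\'asz and J.~Volec: \emph{Cycles of a given length in tournaments}, J. Combin. Theory Ser. B \textbf{158} (2023), 117--145; arXiv:2008.06577.
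\bibitem{HorJ13} R.~A.~Horn and C.~R.~Johnson: \emph{Matrix Analysis}, 2nd edition, Cambridge University Press, 2013.
\bibitem{KenB40} M.~G.~Kendall and B.~Babington Smith: \emph{On the method of paired comparisons}, Biometrika \textbf{31} (1940), 324--345.
\bibitem{KomM17} N.~Komarov and J.~Mackey: \emph{On the number of 5-cycles in a tournament}, J. Graph Theory \textbf{86} (2017), 341--356.
\bibitem{Sav16} S.~V.~Savchenko: \emph{On 5-cycles and 6-cycles in regular $n$-tournaments}, J. Graph Theory \textbf{83} (2016), 44--77.
\bibitem{Sze43} T.~Szele: \emph{Kombinatorikai vizsg\'alatok az ir\'any\'{\i}tott teljes gr\'affal kapcsolatban}, Mat. Fiz. Lapok \textbf{50} (1943), 223--256.
\end{thebibliography}

\end{document}
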